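# Ancient doughnuts by power series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourni, Langford and Mramor proved that for each $n\ge2$ there is a closed, embedded, nonsoliton ancient mean curvature flow in $\mathbb R^{n+1}$ with the topology of $S^1\times S^{n-1}$. We give a short proof that uses no theory of partial differential equations. Starting from Angenent's self-shrinking doughnut, we write the flow as a convergent power series whose coefficients solve linear ordinary differential equations on a circle.

## 1. Introduction

A smooth family of hypersurfaces $M_t\subset\mathbb R^{n+1}$ is a *mean curvature flow* if its normal velocity equals its mean curvature vector. It is a *soliton* if it evolves by a combination of rigid motions and dilations. All time slices of a soliton are therefore similar to one another.

**Theorem 1** (Bourni–Langford–Mramor [3]). *For each $n\ge2$ there is a closed, embedded, nonsoliton ancient mean curvature flow $\{M_t\}_{t\in(-\infty,0)}$ in $\mathbb R^{n+1}$ with the topology of $S^1\times S^{n-1}$.*

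### Earlier proofs

The proof in [3] perturbs a self-shrinking doughnut inwards, runs each perturbed flow to its singular time, rescales, and takes a limit. Its core is a uniform type I curvature estimate. This uses a blow-up argument, the classification of convex ancient curve shortening flows, and the entropy bound of Drugan and Nguyen [10]. Noncollapsing and convexity estimates then identify the singularity.

The shortest earlier route that I know is to construct an unstable manifold. Choi and Mantoulidis [7] did this for closed minimal submanifolds. Chodosh, Choi, Mantoulidis and Schulze [5, Theorem 6.1] did it for compact or asymptotically conical self-shrinkers. The method solves the inhomogeneous linearized parabolic equation for all negative times by eigenfunction expansion. It then applies parabolic Schauder estimates and runs a contraction argument in weighted parabolic Hölder spaces. To deduce Theorem 1, one must also discard the solutions that are space-time translates of the shrinking soliton.

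The paper [5] gives a second construction of the flows lying on one side of a shrinker, using geometric measure theory, and proves a uniqueness theorem for them. Related constructions appear in [2, 6, 12]. These methods apply in much greater generality than Theorem 1.

### What is new

The contribution of this note is a simpler proof. It gives the following explicit form of Theorem 1.

**Theorem 2.** *Let $n\ge2$, and let $\Sigma\subset\mathbb R^{n+1}$ be a self-shrinking doughnut as in Fact A below. There are $\mu,\delta>0$ and a smooth family $\{\Sigma_s\}_{|s|<\delta}$ of embedded hypersurfaces of revolution diffeomorphic to $S^1\times S^{n-1}$, with $\Sigma_0=\Sigma$, such that:*

1. *for either sign, $M^\pm_t=\sqrt{-t}\;\Sigma_{\pm(-t)^{-\mu}}$ is a mean curvature flow for $t<-\delta^{-1/\mu}$;*
2. *no two of the hypersurfaces $\Sigma_s$ are similar.*

Theorem 1 follows by translating time.

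The proof never solves an initial value problem for the flow. It needs no Schauder or curvature estimates, no compactness theorem, no entropy and no classification result. The estimates consist of one maximum principle argument for an ordinary differential equation and an induction on the inequality $S_{m+1}\le\varepsilon+CS_m^2$. The flow is not a soliton because the ratio of its outer radius to its inner radius is strictly monotone.

Expanding an unstable trajectory in powers of an exponential is an idea of Poincaré and Lyapunov. Its modern form is the parameterization method of Cabré, Fontich and de la Llave [4], which is used for parabolic equations in [14]. Perturbing a shrinker by its first eigenfunction goes back to Colding and Minicozzi [9] and is central in [5]. I am not aware of an earlier proof of Theorem 1 by such a series.

### The two facts we quote

Let $P=\{(x,r)\in\mathbb R^2:r>0\}$. A smooth simple closed curve $\Gamma\subset P$ generates the hypersurface of revolution
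$$R(\Gamma)=\{(x,r\omega):(x,r)\in\Gamma,\ \omega\in S^{n-1}\}\subset\mathbb R^{n+1}.$$
It is closed, embedded and diffeomorphic to $S^1\times S^{n-1}$.

**Fact A** (Angenent [1]; see also [10]). *For each $n\ge2$ there is a smooth simple closed curve $\gamma\subset P$ such that $\Sigma=R(\gamma)$ is a self-shrinker, that is, $\sqrt{-t}\,\Sigma$ is a mean curvature flow for $t<0$.*

The earlier proofs of Theorem 1 also start from this soliton.

**Fact B** (periodic Sturm–Liouville theory [8, Chapters 7 and 8]). *Let $w>0$ and $c$ be smooth functions on a circle $\mathbb S$, and let $Lv=w^{-1}(wv')'+cv$. Then $L$ has a largest eigenvalue $\mu$, with a smooth positive eigenfunction $\varphi$. For $\lambda>\mu$, the operator $\lambda-L$ is a bijection of $C^\infty(\mathbb S)$.*

## 2. Proof of Theorem 2

### Step 1. The flow equation is polynomial

Let $X(\theta,\tau)$ be a family of closed curves in $P$. Primes denote $\partial_\theta$, dots denote $\partial_\tau$, and $e_r=(0,1)$. The mean curvature vector of $R(X)$, viewed in $P$, is the normal part of
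$$\frac{X''}{|X'|^2}-\frac{(n-1)e_r}{\langle X,e_r\rangle}.$$
Put $\tau=-\log(-t)$. Then $\sqrt{-t}\,R(X(\cdot,\tau))$ is a mean curvature flow exactly when
$$\langle\dot X,W\rangle=\Big\langle\frac{X''}{|X'|^2}-\frac{(n-1)e_r}{\langle X,e_r\rangle}+\frac X2,\;W\Big\rangle,\tag{1}$$
where $W$ is any nowhere vanishing normal field along $X$.

Parametrize $\gamma$ by arclength $\theta\in\mathbb S$. Let $T=\gamma'$, let $N$ be the outward unit normal, and define $\kappa$ by $T'=-\kappa N$, $N'=\kappa T$. Put
$$\rho=\langle\gamma,e_r\rangle,\qquad \sigma=\langle N,e_r\rangle/\rho,\qquad h=\langle\gamma,N\rangle.$$
Fact A says that $\gamma$ is a stationary solution of (1), that is,
$$\kappa+(n-1)\sigma=h/2.\tag{2}$$

Fix $\eta>0$ such that $(\theta,z)\mapsto\gamma(\theta)+zN(\theta)$ smoothly embeds $\mathbb S\times(-\eta,\eta)$ in $P$. Consider $X=\gamma+uN$ with $|u|<\eta$. Then $a:=1+\kappa u$ and $1+\sigma u$ are positive, and
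$$X'=aT+u'N,\qquad X''=(\kappa'u+2\kappa u')T+(u''-\kappa a)N.$$
With $W=aN-u'T$, equation (1) reads
$$a\dot u=\frac{au''-\kappa a^2-u'(\kappa'u+2\kappa u')}{a^2+u'^2}-(n-1)\frac{a\sigma-u'\rho'/\rho}{1+\sigma u}+\frac{a(h+u)-u'\langle\gamma,T\rangle}{2}.\tag{3}$$

To first order in $(u,u',u'')$, the three terms on the right are
$$u''-\kappa,\qquad -(n-1)\Big(\sigma+(\kappa-\sigma)\sigma u-\frac{\rho'}{\rho}u'\Big),\qquad \frac{h+(1+\kappa h)u-\langle\gamma,T\rangle u'}{2}.$$
By (2), their sum is
$$Lu:=\frac{(wu')'}{w}+cu,\qquad\text{where}\quad w=\rho^{n-1}e^{-|\gamma|^2/4},\quad c=\kappa^2+(n-1)\sigma^2+\tfrac12.$$

Move all terms of (3) to the left and multiply by $(a^2+u'^2)(1+\sigma u)$. This positive factor clears the denominators. Its constant term is $1$, so the linear part remains $\dot u-Lu$. Hence (3) is equivalent to
$$\dot u-Lu=Q(u,u',u'',\dot u),\tag{4}$$
where $Q$ is a *polynomial* in four variables, with coefficients in $C^\infty(\mathbb S)$, *all of whose monomials have degree at least two*.

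### Step 2. A linear estimate

Let $\mu$ and $\varphi>0$ be given by Fact B. At a minimum point of $\varphi$ we have $\mu\varphi=L\varphi\ge c\varphi$, so $\mu\ge\frac12$. Write $|\cdot|_\infty$ for the supremum norm on $\mathbb S$. For integers $k\ge1$, put
$$\|v\|_k=\max\big\{|v|_\infty,\ |v'|_\infty,\ |v''|_\infty,\ k\mu|v|_\infty\big\}.$$
Normalize $\varphi$ so that $\|\varphi\|_1=1$.

**Lemma.** *There is a constant $C_1$ such that $\|v\|_k\le C_1|(k\mu-L)v|_\infty$ for all $k\ge2$ and all $v\in C^\infty(\mathbb S)$.*

*Proof.* Let $f=(k\mu-L)v$ and $b=\max(|v|/\varphi)$. Replacing $v$ by $-v$ if necessary, we may assume that $v-b\varphi$ attains the maximum value $0$ at some point. At that point $Lv\le bL\varphi=\mu b\varphi$, and so $f\ge(k-1)\mu b\varphi$. Since $k\le2(k-1)$, this gives
$$|v|_\infty\le k\mu|v|_\infty\le 2\,\frac{\max\varphi}{\min\varphi}\,|f|_\infty.$$
Therefore $(wv')'=w(k\mu v-cv-f)$ is bounded by a multiple of $|f|_\infty$ that does not depend on $k$. Since $v'$ vanishes somewhere on the circle, integration gives such a bound for $v'$. The identity $wv''=(wv')'-w'v'$ then gives one for $v''$. ∎

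### Step 3. The series

We look for a solution of (4) of the form
$$u(\theta,\tau)=U(\theta,\pm e^{\mu\tau}),\qquad U(\theta,s)=\sum_{k\ge1}u_k(\theta)s^k.$$
For either sign, $\partial_\tau$ acts as $\mu s\partial_s$. Writing $JU=(U,U',U'',\mu s\partial_sU)$, we must solve
$$\sum_{k\ge1}s^k(k\mu-L)u_k=Q(JU).\tag{5}$$

Each monomial of $Q(JU)$ is a product of at least two series without constant term. So the coefficient $f_k$ of $s^k$ in $Q(JU)$ depends only on $u_1,\dots,u_{k-1}$, and $f_1=0$. Since $k\mu>\mu$ for $k\ge2$, Fact B lets us define recursively
$$u_1=\varphi,\qquad u_k=(k\mu-L)^{-1}f_k\quad(k\ge2).$$
This solves (5) as an identity of formal power series.

To prove convergence, let $C_2$ be the sum of the supremum norms of the coefficients of $Q$, and set
$$\varepsilon=\frac1{2+4C_1C_2},\qquad U_m=\sum_{k=1}^m u_ks^k,\qquad S_m=\sum_{k=1}^m\|u_k\|_k\,\varepsilon^k.$$
We claim that $S_m\le2\varepsilon$ for all $m$. We have $S_1=\varepsilon$. Suppose that $S_m\le2\varepsilon$, so that in particular $S_m\le1$.

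On polynomials $p=\sum p_k(\theta)s^k$, the norm $[p]=\sum|p_k|_\infty\varepsilon^k$ satisfies $[pq]\le[p][q]$. Each of the four entries of $JU_m$ has norm at most $S_m$. Hence $[Q(JU_m)]\le C_2S_m^2$. For $k\le m+1$, the coefficient of $s^k$ in $Q(JU_m)$ is $f_k$. The Lemma now gives
$$S_{m+1}\le\varepsilon+C_1\sum_{k=2}^{m+1}|f_k|_\infty\varepsilon^k\le\varepsilon+C_1C_2S_m^2\le\varepsilon+4C_1C_2\varepsilon^2\le2\varepsilon,$$
which proves the claim.

Thus the four series in $JU$ converge absolutely and uniformly on $\mathbb S\times[-\varepsilon,\varepsilon]$. They may be multiplied term by term, so $U$ solves (5) there.

### Step 4. Smoothness and embeddedness

At $s=0$ we have $U=0$ and $\partial_sU=\varphi>0$. Choose $\delta\in(0,\varepsilon)$ such that
$$|U|<\eta\quad\text{and}\quad\partial_sU>0\qquad\text{on }\mathbb S\times(-\delta,\delta).\tag{6}$$
On this set $U$ satisfies (3), with $\mu s\partial_sU$ in place of $\dot u$.

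Power series can be differentiated term by term in $s$. So the derivatives $\partial_\theta^i\partial_s^jU$ exist and are continuous for $i\le2$ and all $j$. Since $a>0$, equation (3) expresses $U''$ as a smooth function of $(\theta,U,U',s\partial_sU)$. Consequently, if these derivatives exist and are continuous for $i\le m$ and all $j$, where $m\ge2$, then the same holds for $i\le m+1$. By induction, $U$ is smooth.

For $|s|<\delta$, let $\Gamma_s$ be the curve $\gamma+U(\cdot,s)N$, and let $\Sigma_s=R(\Gamma_s)$. Since $|U|<\eta$, each $\Gamma_s$ is a smooth simple closed curve in $P$. So $\Sigma_s$ is an embedded $S^1\times S^{n-1}$. As $e^{\mu\tau}=(-t)^{-\mu}$, Step 1 shows that $M_t^\pm$ is a mean curvature flow. This proves part 1.

### Step 5. No two slices are similar

Let $s_1<s_2$. By (6), $\Gamma_{s_1}$ lies in the open region enclosed by $\Gamma_{s_2}$. So $\max_{\Gamma_s}r$ is strictly increasing in $s$, and $\min_{\Gamma_s}r$ is strictly decreasing. Hence the ratio
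$$\frac{\text{greatest distance from a point of }\Sigma_s\text{ to the axis}}{\text{least distance from a point of }\Sigma_s\text{ to the axis}}$$
is strictly increasing. Similarities preserve this ratio, provided that $\Sigma_s$ has only one axis of revolution.

Suppose that $\Sigma_s$ had a second axis. Both axes pass through the centroid $o$ of $\Sigma_s$, so they span a 2-plane $\Pi$. The normal line at $p\in\Sigma_s\setminus\Pi$ lies in the 2-plane through $p$ and the first axis, and also in the 2-plane through $p$ and the second axis. It is therefore the line $op$. Such points $p$ are dense, because $\Sigma_s\cap\Pi$ consists of two curves and $n\ge2$. It follows that $|p-o|$ is constant on $\Sigma_s$. Then $\Sigma_s$ is a round sphere, contrary to its topology.

This proves part 2, and completes the proofs of Theorems 2 and 1. ∎

## 3. Further properties of the flow

Nothing in this section is needed for Theorem 1. After stating that theorem, the authors of [3] describe some further features of their example. We check that the inner flow $M_t=M_t^-$ has them too. We keep the time coordinate of Theorem 2. Let $\nu$ be the outward unit normal and $-H\nu$ the mean curvature vector.

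**Blowdown.** As $\lambda\downarrow0$,
$$\lambda M_{\lambda^{-2}t}=\sqrt{-t}\;\Sigma_{-\lambda^{2\mu}(-t)^{-\mu}}\longrightarrow\sqrt{-t}\,\Sigma$$
smoothly. So the blowdown is exactly the doughnut we started from.

**Failure of mean convexity.** At a point of $\gamma$ nearest the axis, $N=-e_r$. By (2), the mean curvature of $\Sigma$ there is $-\rho/2<0$. At a farthest point it is $\rho/2>0$. So $H$ changes sign on $M_t$ for all sufficiently negative $t$.

**Shrinker mean convexity.** For $s<0$, equations (1) and (6) give, on $\Sigma_s$,
$$H-\tfrac12\langle p,\nu\rangle=-\mu s\,\partial_sU\,\frac{a}{|W|}>0,$$
where $p$ is the position vector. Equivalently, $F:=-2tH-\langle p,\nu\rangle$ is positive on $M_t$.

**The singular time.** Only here do we use parabolic theory. Extend $M_t$ to a maximal smooth flow on $(-\infty,t_*)$. It remains embedded and rotationally symmetric. By the avoidance principle, it stays inside $\sqrt{-t}\,\Sigma$, and its distance from $\sqrt{-t}\,\Sigma$ is positive and nondecreasing. Since $\sqrt{-t}\,\Sigma$ shrinks to a point as $t\uparrow0$, we get $t_*<0$. The inequality $F>0$ persists up to $t_*$ by the maximum principle, because $(\partial_t-\Delta)F=|A|^2F$, where $A$ is the second fundamental form [15].

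To describe the singularity we quote an extension of Grayson's theorem due to Oaks [13] and Zhu [17], in the form recorded in [11, Theorem 7] and [16, §2.1]:

> Let $\psi$ be a smooth compactly supported function on the plane. Let a smooth simple closed curve move with normal velocity $\vec\kappa-(\nabla\psi)^\perp$, where $\vec\kappa$ is its curvature vector. If its maximal time of existence is finite, then it collapses to a round point.

For $t\in[t_*-1,t_*)$ the profile curves of $M_t$ lie inside $\sqrt{-t}\,\gamma$, and hence in a fixed compact subset of $P$. They move by the law above with $\psi=(n-1)\log r$, which we may cut off away from that subset. So they collapse to a round point of $P$.

Thus $M_t$ collapses through neckpinches onto a round $(n-1)$-sphere, which is a circle when $n=2$. It becomes mean convex before it does so: the curvature of the profile tends to $+\infty$, while the other principal curvatures stay bounded. In particular, by translating time by $t_*$, we may take time $0$ in Theorem 1 to be this singular time.
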